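# The 144 symmetries of the missing label for quantum groups and in higher rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Crampé, Poulain d'Andecy and Vinet proved that the two missing label operators of $\mathfrak{su}_3$ have a symmetry group of order 144. We prove this for $U_q(\mathfrak{sl}_3)$, for every $q$ that is not a root of unity. We also prove it for $U_q(\mathfrak{sl}_{3k})$ and $\mathfrak{su}_{3k}$, for every $k$, with highest weights supported on $\omega_k,\omega_{2k}$. Their theorem is the case $k=1$, $q\to1$. These results follow from a reflection symmetry of the whole algebra of polarised traces, valid in every rank and for any number of tensor factors.

## 1. Known results and what is new

For $\mathbf m=(m_1,m_2,m_1',m_2',m_1'',m_2'')$ put
$$\ell=\tfrac13(m_1+2m_2+m_1'+2m_2'-m_1''-2m_2''),\qquad \ell'=\tfrac13(2m_1+m_2+2m_1'+m_2'-2m_1''-m_2'').$$
Consider the square
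$$\begin{pmatrix} m_1&m_1'&m_2''\\ m_1'+m_2'-\ell&m_1+m_2-\ell&\ell'\\ m_2+\ell'-\ell&m_2'+\ell'-\ell&m_1''+\ell'-\ell\end{pmatrix}$$
and a second square obtained by adding $\ell-\ell'$ to each entry. Call $\mathbf m$ *admissible* if all 18 entries are positive integers.

Let $G$ be the group of order 144 generated by simultaneous row permutations, column permutations and transposition of the two squares, and by their exchange. It acts on admissible $\mathbf m$. Let $\operatorname{sgn}g$ be the product of the signs of the row and column permutations in $g$.

The best previous result on the missing label is the following.

**Theorem** (Crampé–Poulain d'Andecy–Vinet [CPV2]). *Let $X_{\mathbf m},Y_{\mathbf m}$ be the two non-central generators of the diagonal centraliser of $\mathfrak{su}_3$, acting on the multiplicity space of $[m_1'',m_2'']$ in $[m_1,m_2]\otimes[m_1',m_2']$. For $g\in G$, the pair $(X_{\mathbf m},Y_{\mathbf m})$ is conjugate to $(\operatorname{sgn}(g)X_{g\mathbf m},Y_{g\mathbf m})$.*

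Its proof inspects explicit tridiagonal matrices. That paper lists the quantum group, higher rank and more tensor factors as open directions. The related results are these.

* For dimensions, Briand, Rosas and Trandafir [BR, BRT] showed that $G$ is the full group of linear symmetries of the $\mathfrak{su}_3$ multiplicities. Grinberg [Gr] proved a hidden symmetry of Littlewood–Richardson coefficients in higher rank, following a conjecture of Pelletier and Ressayre.
* For algebras at $q=1$, the $\mathfrak{su}_3$ centraliser has $W(E_6)$ symmetry [CPV1] (see also [ELOR]), and quantised quiver varieties have reflection isomorphisms [BL]. An isomorphism of algebras does not by itself identify their multiplicity spaces.

We prove three theorems, stated precisely in §2.

* **Theorem A** extends the theorem above to $U_q(\mathfrak{sl}_{3k})$, with explicit operators.
* **Theorem B** is a reflection symmetry for $U_q(\mathfrak{gl}_N)$, for all $N$ and any number of factors. It applies to all polarised traces. At $q=1$ it also preserves a complete set of missing labels.
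* **Theorem C**, which implies the other two, identifies multiplicity spaces of different ranks. It gives a closed formula for the transformation of every polarised trace.

To my knowledge these statements about operators are new. I claim no novelty for the equalities of dimensions that they imply. I do not treat roots of unity or give a presentation of the quantum centraliser.

The proofs borrow two ideas. One is Katz's middle convolution, in the matrix form of [DR, CS]; braid group and quantum versions appear in [HN, DM]. The other is the oscillator model behind Howe duality, which Boalch [Bo] used to explain the Regge symmetry of $6j$-symbols.

## 2. Statements

### 2.1 Conventions

Let $q=e^{h/2}$, where either $h=0$ or $q$ is not a root of unity. Put
$$\epsilon=q^2-1,\qquad \zeta=q-q^{-1},\qquad \langle m\rangle=\frac{q^{2m}-1}{\epsilon},\qquad [m]=\frac{q^m-q^{-m}}{\zeta},$$
with $\langle m\rangle=[m]=m$ at $q=1$.

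We work with finite-dimensional type 1 modules over $U_q(\mathfrak{gl}_n)$, meaning rational $GL_n$-modules at $q=1$, and with direct sums of these. The following facts are standard; see [KS, Tu].

1. The category is semisimple and ribbon, with the classical tensor multiplicities. We write $V_\lambda$ for the simple modules, $V$ for the vector module, $c_{U,U'}$ for the braiding, and $|\lambda|=\sum_l\lambda_l$.
2. The map $c=c_{V,V}$ satisfies $c-c^{-1}=\zeta$. Each partial quantum trace of $c^{\pm1}$ is $q^{\pm n}$, and $\dim_qV=[n]$. The same holds for $V^*$. The Hecke algebra surjects onto $\operatorname{End}(V^{\otimes j})$.
3. The double braiding $M$ on $V\otimes V_\lambda$ acts on $V_{\lambda+e_l}$ by $q^{2(\lambda_l-l+1)}$. Writing $\operatorname{tr}$ for the partial quantum trace over the left factor $V$, we have
$$\operatorname{tr}M^{\pm1}=\sum_{l=1}^n q^{\pm(2\lambda_l+n+1-2l)}.\tag{1}$$
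4. The diagram automorphism induces a ribbon autoequivalence $\omega$ with $\omega(V_\lambda)\cong V_\lambda^*$.

Take modules $U_1,\dots,U_r$ and integers $p_1,\dots,p_r$, called *charges*. On $V\otimes U_1\otimes\dots\otimes U_r$ define, omitting identity factors,
$$M_i=c_{V,U_1\otimes\dots\otimes U_{i-1}}^{-1}\;c_{U_i,V}\,c_{V,U_i}\;c_{V,U_1\otimes\dots\otimes U_{i-1}},\qquad A_i=\frac{q^{2p_i}M_i-1}{\epsilon}.$$
At $q=1$ this means $M_i=1$ and $A_i=p_i+\sum_{a,b}E_{ab}\otimes e_{ba}^{(i)}$. For a single factor $V_\lambda$ of charge $p$, the operator $A$ acts on $V_{\lambda+e_l}$ by $\langle\lambda_l-l+1+p\rangle$.

A *polarised trace* is an expression $\operatorname{tr}w$, where $w$ is a noncommutative polynomial in the $A_i$ and $M_i^{-1}$. A *label* is a polynomial in polarised traces. At $q=1$ the labels are exactly the elements of the diagonal centraliser in $U(\mathfrak{gl}_n)^{\otimes r}$ [CPV1, §3].

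For $\boldsymbol\lambda=(\lambda^1,\dots,\lambda^r)$, labels act on the space of $U_q(\mathfrak{sl}_n)$-invariants
$$\mathcal H(\boldsymbol\lambda)=\operatorname{Hom}\bigl({\det}^{\kappa},V_{\lambda^1}\otimes\dots\otimes V_{\lambda^r}\bigr),\qquad n\kappa=\textstyle\sum_i|\lambda^i|.$$

### 2.2 The 144 symmetries

Fix $k\ge1$. Let $V[a,b]$ be the simple $U_q(\mathfrak{sl}_{3k})$-module of highest weight $(a-1)\omega_k+(b-1)\omega_{2k}$. Let $\mathcal H_{\mathbf m}$ be the multiplicity space of $V[m_1'',m_2'']$ in $V[m_1,m_2]\otimes V[m_1',m_2']$. Equivalently, it is the space of invariants in
$$V[m_1,m_2]\otimes V[m_1',m_2']\otimes V[m_2'',m_1''].\tag{2}$$
Here we use the $\mathfrak{sl}_{3k}$ braiding, which multiplies $M_i$ by $q^{-2|\lambda^i|/(3k)}$. Define
$$\Theta^{\pm}=\operatorname{tr}\bigl(M_1^{\pm1}M_2^{\mp1}\bigr)-\frac{q^{2k}}{[k]}\operatorname{tr}\bigl(M_1^{\pm1}\bigr)\operatorname{tr}\bigl(M_2^{\mp1}\bigr).$$

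At $q=1$ let $T^{i_1\dots i_m}=\operatorname{tr}(A_{i_1}\cdots A_{i_m})$, with zero charges and traceless generators $e_{ab}$. The traceless highest weight of the $i$-th factor in (2) consists of three constant blocks of length $k$. Add $(k,0,-k)$ to the three block values. Let $P_i$ and $C_i$ be the sums of the squares and of the cubes of the resulting three numbers. Put
$$X^{(k)}=\tfrac12(T^{112}-T^{122})+\tfrac k3(C_1-C_2),$$
$$Y^{(k)}=T^{1122}-\tfrac{k^2}2\sum_{i=1}^3C_i+3k^3(P_1+P_2)-\tfrac k{24}\sum_{i=1}^3P_i^2-\tfrac k2P_1P_2 .$$

**Theorem A.** *Let $k\ge1$, let $\mathbf m$ be admissible and let $g\in G$.*

*(a) Let $q$ not be a root of unity. There is an isomorphism $\mathcal H_{\mathbf m}\to\mathcal H_{g\mathbf m}$ carrying $(\Theta^+,\Theta^-)$ to $(\Theta^+,\Theta^-)$ if $\operatorname{sgn}g=1$, and to $(\Theta^-,\Theta^+)$ if $\operatorname{sgn}g=-1$.*

*(b) Let $q=1$. There is an isomorphism $\mathcal H_{\mathbf m}\to\mathcal H_{g\mathbf m}$ carrying $(X^{(k)},Y^{(k)})$ to $(\operatorname{sgn}(g)X^{(k)},Y^{(k)})$. For $k=1$ this gives the theorem of [CPV2].*

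*(c) Let $k=1$. Each of $\Theta^\pm$ has simple spectrum on $\mathcal H_{\mathbf m}$ for all $q$ outside a finite set of algebraic numbers depending on $\mathbf m$. So for transcendental $q$, either operator solves the missing label problem of $U_q(\mathfrak{sl}_3)$.*

For $k=1$ no larger group of linear transformations is possible, by [BRT].

### 2.3 The general theorems

Let $\alpha,\beta$ be partitions, padded with zeros to lengths $p,s$, where $p+s\le n$. Write
$$(\alpha;\beta)_n=(\alpha_1,\dots,\alpha_p,0,\dots,0,-\beta_s,\dots,-\beta_1)\in\mathbb Z^n .$$
The notation $\alpha+\kappa$ means that $\kappa$ is added to all $p$ entries, and similarly for $\beta+\kappa$.

Fix integers $N\ge1$, $r\ge2$, $\kappa\ge0$ and $p_i,s_i\ge0$ with
$$p_i+s_i\le N,\qquad p_1+\dots+p_r=N.$$
Take partitions $\alpha^i,\beta^i$, padded to lengths $p_i,s_i$, with $\sum|\alpha^i|=\sum|\beta^i|$. Put
$$\lambda^i=(\alpha^i+\kappa;\beta^i)_N,\qquad \lambda'^i=(\alpha^i;\beta^i+\kappa)_N,\qquad \hat\lambda^i=(\alpha^i;\beta^i)_{N+\kappa}.$$
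The charges are the $p_i$. Hats always refer to rank $N+\kappa$.

**Theorem B (reflection).** *Suppose also that $s_1+\dots+s_r=N$. There is an isomorphism $\Psi:\mathcal H(\boldsymbol\lambda)\to\mathcal H(\boldsymbol\lambda')$ with the following properties.*

*(a) For every label $Z$ there is a label $Z'$, independent of the partitions $\alpha^i,\beta^i$, with $\Psi Z=Z'\Psi$. The same holds for $\Psi^{-1}$.*

*(b) $\Psi J^\pm=J^\pm\Psi$, where*
$$J^+=\operatorname{tr}\bigl((M_1-q^{2s_1})(M_2^{-1}-q^{2p_2})\bigr),\qquad J^-=\operatorname{tr}\bigl((M_1^{-1}-q^{2p_1})(M_2-q^{2s_2})\bigr).$$

*(c) Let $q=1$ and let $z_1,\dots,z_r$ be distinct. Then $\Psi$ identifies the images of the Gaudin algebra $\mathcal A(z_1,\dots,z_r)$ on the two spaces.*

For real $z_i$ the Gaudin algebra has simple spectrum on every multiplicity space [MTV, Ry]. So in (c) it is a complete set of missing labels, and $\Psi$ matches its eigenlines.

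Put simply, if the entries of each $\lambda^i$ in positions $p_i+1,\dots,N-s_i$ vanish, one may subtract $\kappa=\frac1N\sum|\lambda^i|$ from all the other entries. This applies whenever $\mathcal H(\boldsymbol\lambda)\neq0$; see the remark at the end of §5. For $N=2$, $r=4$ it gives Regge's transformations of four spins. For $N\geq3$, $r=3$ and
$$p=(1,j-1,N-j),\qquad s=(1,N-j,j-1),\qquad 1\le j\le N,$$
it gives $N$ reflections for $V_{a\omega_1+b\omega_{N-1}}\otimes V_\mu\otimes V_\nu$, with $\mu,\nu$ arbitrary.

Put $t=q^{2\kappa}$ and $\tau=\langle\kappa\rangle$. Then
$$\langle m+\kappa\rangle=t\langle m\rangle+\tau,\qquad 1+\epsilon(tu+\tau)=t(1+\epsilon u).\tag{3}$$

**Theorem C (change of rank).** *There is an isomorphism $\Phi:\mathcal H(\boldsymbol\lambda)\to\mathcal H(\hat{\boldsymbol\lambda})$ with the following property. Let $m\ge1$, let $i_1,\dots,i_m$ be indices with $i_l\ne i_{l+1}$, and let $f_1,\dots,f_m\in\mathbb C[u,(1+\epsilon u)^{-1}]$. Then*
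$$\Phi\circ\operatorname{tr}\Bigl(\prod_{l=1}^m A_{i_l}f_l(A_{i_l})\Bigr)=q^{\kappa}\,t^{\operatorname{des}}\operatorname{tr}\Bigl(\prod_{l=1}^m\hat A_{i_l}f_l(t\hat A_{i_l}+\tau)\Bigr)\circ\Phi ,\tag{4}$$
*where the products are ordered from left to right and $\operatorname{des}=\#\{l:i_l>i_{l+1}\}$.*

## 3. Linked systems

A *system* over a finite-dimensional space $H$ consists of a finite-dimensional space $\mathcal N$, maps $\iota:H\to\mathcal N$ and $\pi:\mathcal N\to H$, and an ordered list of operators $A_a$ on $\mathcal N$ with each $1+\epsilon A_a$ invertible.

Two systems over $H$, the second written with hats, are *linked* if there are factorisations $A_a=D_aB_a$ and $\hat A_a=\hat D_a\hat B_a$, through the same finite-dimensional space $\mathcal N_a$, such that
$$B_a\iota=\hat B_a\hat\iota,\qquad \pi D_a=\hat\pi\hat D_a,\tag{5}$$
and such that the maps $E_{ab}=B_aD_b$ and $\hat E_{ab}=\hat B_a\hat D_b$ satisfy
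$$E_{ab}=\hat E_{ab}\quad(a<b),\qquad E_{aa}=t\hat E_{aa}+\tau,\qquad E_{ab}=t\hat E_{ab}\quad(a>b).\tag{6}$$
Condition (6) is the rule of middle convolution.

**Lemma 1.** *Consider two linked systems.*

*(a) In the notation of Theorem C,*
$$\pi\prod_lA_{i_l}f_l(A_{i_l})\,\iota=t^{\operatorname{des}}\,\hat\pi\prod_l\hat A_{i_l}f_l(t\hat A_{i_l}+\tau)\,\hat\iota .$$

*(b) Put $\Gamma=1+\epsilon A_a$. The systems remain linked if, in both, the adjacent pair $(A_a,A_{a+1})$ is replaced by $(\Gamma A_{a+1}\Gamma^{-1},A_a)$. They also remain linked if this pair is replaced by the single operator $A_a+\Gamma A_{a+1}$.*

*Proof.* (a) The map $1+\epsilon E_{aa}$ is invertible because $1+\epsilon A_a$ is. We have $A_af(A_a)=D_af(E_{aa})B_a$, so the left side equals
$$(\pi D_{i_1})\,f_1(E_{i_1i_1})\,E_{i_1i_2}\,f_2(E_{i_2i_2})\cdots f_m(E_{i_mi_m})\,(B_{i_m}\iota).$$
Now apply (5) and (6).

(b) Call the two adjacent indices $1,2$. Put $K=1+\epsilon E_{11}$, so that $K=t\hat K$ by (3). Then
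$$\Gamma D_2=D_2+\epsilon D_1E_{12},\qquad B_2\Gamma^{-1}=B_2-\epsilon E_{21}K^{-1}B_1 .$$
For the first replacement, use the factorisations $(\Gamma D_2)(B_2\Gamma^{-1})$ and $D_1B_1$. For the second, use $D=(D_1,\ \Gamma D_2)$ and $B=\binom{B_1}{B_2}$, through $\mathcal N_1\oplus\mathcal N_2$.

The coefficients $E_{12}$ and $E_{21}K^{-1}$ equal their hatted versions. Hence (5) persists, as does every case of (6) involving a third index. The remaining products form, respectively, the matrices
$$\begin{pmatrix}E_{22}&E_{21}K^{-1}\\ KE_{12}&E_{11}\end{pmatrix},\qquad \begin{pmatrix}E_{11}&KE_{12}\\ E_{21}&E_{22}+\epsilon E_{21}E_{12}\end{pmatrix}.$$
The entries of the first satisfy (6). The second equals $t$ times its hatted version plus $\tau\cdot\mathrm{id}$. ∎

Let $\cup:\mathbf 1\to V^*\otimes V$ and $\cap:V^*\otimes V\to\mathbf 1$ be the cup and cap of the ribbon structure. A one-dimensional module $L$ and a product $U=U_1\otimes\dots\otimes U_r$ of charged modules define a system:
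$$H=\operatorname{Hom}(L,U),\qquad\mathcal N=\operatorname{Hom}(L,V^*\otimes V\otimes U),\qquad\iota=\cup,\qquad\pi=q^n\cap .$$
In this system $\pi w\iota=q^n\operatorname{tr}w$.

The monodromy around $U_a\otimes U_{a+1}$ is $M_aM_{a+1}$. If the two factors are exchanged using $c_{U_a,U_{a+1}}$, the braid relation shows that the new monodromies correspond to $(M_aM_{a+1}M_a^{-1},M_a)$. So the two replacements in Lemma 1(b) are exactly the operations of exchanging adjacent factors and of merging them, with charges added. At $q=1$ this is immediate.

## 4. An oscillator model

We construct a pair of linked systems. For a morphism $f$, write $\bar f=1_V\otimes f$. The symbol $c$ acts on the two leftmost copies of $V$.

### 4.1 Creation and annihilation maps

Let $S=T(V)/(\operatorname{im}(c-q))=\bigoplus_mS^m$ be the quantum symmetric algebra, with multiplication $x:V\otimes S\to S$. We use its covariant derivative $d:S\to V\otimes S$, as in [WZ]. On $S^m$ it is induced by
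$$1+q\,c_1+q^2c_1c_2+\dots+q^{m-1}c_1\cdots c_{m-1}\in\operatorname{End}(V^{\otimes m}),$$
where $c_i$ acts on factors $i,i+1$, and $d=0$ on $S^0$. This descends to $S^m\to V\otimes S^{m-1}$, because composing it with the $q$-symmetriser of the last $m-1$ factors gives the $q$-symmetriser of all $m$ factors. From the definitions,
$$x\bar xc=q\,x\bar x,\qquad dx=1+q\,\bar xc\bar d,\qquad xd|_{S^m}=\langle m\rangle .$$
On $V\otimes S^m$, the map $dx$ is $\langle m+1\rangle$ on $S^{m+1}$ and zero on its complement. Thus $dx$ is the operator $A$ for the module $S$ with charge 1.

Let $F=S^{\otimes N}$. Define $x_a:V\otimes F\to F$ by applying $c_{V,S^{\otimes(a-1)}}$ and then $x$ on the $a$-th factor. Define $d_a:F\to V\otimes F$ by applying $d$ on the $a$-th factor and then $c^{-1}_{V,S^{\otimes(a-1)}}$.

Let $a<b$ and $W=S^{\otimes(b-1)}$. Then $x_a$ and $d_a$ come from morphisms between $W$ and $V\otimes W$, and $c_{V,V\otimes W}=\overline{c_{V,W}}\,c$. Naturality of the braiding gives
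$$x_b\bar x_a=x_a\bar x_b\,c,\qquad d_ax_b=\bar x_b\,c\,\bar d_a,\qquad d_bx_a=\bar x_a\,c^{-1}\bar d_b .$$
Put $\eta(a,b)=1$ if $a\le b$, and $\eta(a,b)=-1$ otherwise. The relations for all $a,b$ become
$$x_a\bar x_b\,c^{\eta(a,b)}=q^{\delta_{ab}}x_b\bar x_a,\qquad d_ax_b=\delta_{ab}+q^{\delta_{ab}}\,\bar x_b\,c^{\eta(a,b)}\bar d_a .\tag{7}$$

In the rest of this section let $e_{ab}=x_ad_b\in\operatorname{End}(F)$. Then $e_{aa}=\langle\deg_a\rangle$, where $\deg_a$ is the degree in the $a$-th factor. The Hecke relation gives $c^{\eta(b,f)}=c^{\eta(a,f)}+\zeta(\mathbf 1_{b\le f}-\mathbf 1_{a\le f})$. Together with (7), this yields
$$e_{ab}x_f=q^{\delta_{af}+\delta_{bf}}\,x_f\bar e_{ab}+\delta_{bf}\,x_a+q^{\delta_{bf}}\zeta\,(\mathbf 1_{b\le f}-\mathbf 1_{a\le f})\,x_a\bar e_{fb}.\tag{8}$$
Taking the partial trace of the second relation in (7) gives
$$q^n\operatorname{tr}(d_ax_f)=\begin{cases}q^{2n}e_{fa}&a<f,\\ q\,\langle n+\deg_a\rangle&a=f,\\ e_{fa}&a>f.\end{cases}\tag{9}$$

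### 4.2 A common basis

We compare two cases:
$$(n,L)=(N,{\det}^\kappa)\quad\text{(unhatted)},\qquad (n,L)=(N+\kappa,\mathbf 1)\quad\text{(hatted)}.$$
In both, $F$ has $N$ factors. Put
$$H_j=\operatorname{Hom}(L,V^{*\otimes j}\otimes F)\cong\operatorname{Hom}(V^{\otimes j}\otimes L,F).$$

By the Cauchy formula, $V_\nu$ occurs in $F$ with multiplicity $\dim W_\nu$. Here $W_\nu$ is the simple polynomial $GL_N$-module, and is zero if $\nu$ has more than $N$ parts. Let $f^\nu$ be the number of standard tableaux of shape $\nu$. Since $\dim W_{\nu+\kappa}=\dim W_\nu$, in both cases
$$\dim H_j=\sum_{|\nu|=j}f^\nu\dim W_\nu=N^j .$$
In particular $H_0$ is spanned by one vector $\Omega$. Its multidegree is $(\kappa,\dots,\kappa)$ in the unhatted case and $0$ in the hatted case. Hence $e_{ab}\Omega=0$ for $a\ne b$.

Using a cup or a cap immediately to the left of $F$, define
$$y_a=x_a\circ\cup:H_j\to H_{j+1},\qquad y_a^\vee=\cap\circ d_a:H_{j+1}\to H_j .$$

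**Lemma 2.** *In both cases, the $N^j$ vectors $y_{a_j}\cdots y_{a_1}\Omega$ form a basis of $H_j$.*

*Proof.* Give $F$ its braided tensor product algebra structure, so that $x_a$ is left multiplication by the $a$-th copy of $V$. Our vectors correspond to the maps
$$v_j\otimes\dots\otimes v_1\longmapsto v_j^{(a_j)}\cdots v_1^{(a_1)}\,\Omega .$$

First take $L=\mathbf 1$, $\Omega=1$ and any $n\ge N$. The dimension count above still applies. By (7), the span of these maps is stable under precomposition with the Hecke algebra. Taking $a_j\le\dots\le a_1$ shows that it contains all the projections $V^{\otimes j}\to S^{m_1}\otimes\dots\otimes S^{m_N}$. By semisimplicity and fact 2, the span is all of $\operatorname{Hom}(V^{\otimes j},F)$. So the maps form a basis.

Now take $n=N$ and $L=\det^\kappa$. The maps are obtained from the basis just found by right multiplication by the nonzero element $\Omega\in F$. The first relations in (7) are the defining relations of the algebra of quantum $n\times N$ matrices. That algebra has the same Hilbert series as $F$, so it is isomorphic to $F$. It is an iterated Ore extension of $\mathbb C$, hence a domain. So the maps remain linearly independent, and there are $\dim H_j$ of them. ∎

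Identify $H_j$ with $\hat H_j$ through these bases. Call a map *universal* if it has the same matrix in both cases.

**Lemma 3.** *The maps $y_a$ and $q^ny_a^\vee$, and the braidings of adjacent factors $V^*$, are universal. The maps $e_{ab}$ satisfy (6).*

*Proof.* For $y_a$ this is the definition of the basis. A braiding of adjacent factors $V^*$ corresponds to precomposition with a braiding on $V^{\otimes j}$. Its matrix is given by the first relation in (7), which involves neither $n$ nor $L$.

The degrees $\deg_a$ in the two cases differ by $\kappa$. So $e_{aa}=t\hat e_{aa}+\tau$ by (3).

For $a\ne b$ we use induction on $j$, starting from $e_{ab}\Omega=0$. By (8),
$$e_{ab}\,y_f=q^{\delta_{af}+\delta_{bf}}\,y_f\,e_{ab}+y_a\,\xi,$$
where $\xi=0$ except in the following cases.

* If $a<b$, then $\xi=1$ for $f=b$, and $\xi=-\zeta e_{fb}$ for $a\le f<b$.
* If $a>b$, then $\xi=1+\epsilon e_{bb}$ for $f=b$, and $\xi=\zeta e_{fb}$ for $b<f<a$.

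By induction and (3), $\xi=\hat\xi$ when $a<b$, and $\xi=t\hat\xi$ when $a>b$. This proves (6).

Finally, $q^ny_a^\vee y_f=q^n\operatorname{tr}(d_ax_f)$. Each of the three expressions in (9) is universal, by (6) and the identity $q^{2N}t=q^{2(N+\kappa)}$. ∎

### 4.3 The two systems are linked

**Proposition 4.** *Give each $V^*$ charge 0 and each $S$ charge 1. The unhatted and hatted systems of the $(j+N)$-fold product $V^{*\otimes j}\otimes S^{\otimes N}$ are linked.*

*Proof.* Move the auxiliary $V$ to the right using $c_{V,V^{*\otimes j}}$, so that
$$\mathcal N=\operatorname{Hom}(L,V^{*\otimes(j+1)}\otimes V\otimes F).$$
Number the factors $V^*$ by $0,\dots,j$, with $0$ the auxiliary one. We use indices $i,i'$ for these factors and $a,b$ for the factors $S$. In the ordering of the system, every $i$ precedes every $a$.

Let $\sigma_i$ be the braiding of the factors $i-1$ and $i$. With $\cup$ and $\cap$ placed next to $F$, put
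$$\rho_i=\sigma_{i+1}^{-1}\cdots\sigma_j^{-1},\qquad\cup_i=\rho_i\circ\cup:H_j\to\mathcal N,\qquad\cap_i=\cap\circ\rho_i^{-1}:\mathcal N\to H_j .$$
By naturality, $\cup_i$ and $\cap_i$ join the $i$-th factor $V^*$ to $V$, passing over the factors in between. Thus $\iota=\cup_0$ and $\pi=q^n\cap_0$.

On $V\otimes V^*$, the operator $A$ is $\langle-n\rangle=-q^{-n-1}[n]$ times the projector onto the trivial summand. Hence $A_i=-q^{-n-1}\cup_i\cap_i$ for $1\le i\le j$. Also $A_a=d_ax_a$. We choose the factorisations
$$B_i=q^n\cap_i,\quad D_i=-q^{-2n-1}\cup_i\quad\text{through }H_j,\qquad B_a=x_a,\quad D_a=d_a\quad\text{through }H_{j+1},$$
and write $B_0=\pi$.

For $i<i'$, the braid relations give
$$\rho_i^{-1}\rho_{i'}=(\sigma_{i'}^{-1}\cdots\sigma_{j-1}^{-1})\,\sigma_j\,(\sigma_{j-1}\cdots\sigma_{i+1}).$$
Closing the last strand replaces $\sigma_j^{\pm1}$ by $q^{\pm n}$. With $\theta=\sigma_{i'-1}\cdots\sigma_{i+1}$, which is universal, we get
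$$\cap_i\cup_{i'}=q^n\theta,\qquad\cap_{i'}\cup_i=q^{-n}\theta^{-1}.$$

We now check all the conditions, using Lemma 3.

1. For $0\le i<i'$, the map $B_iD_{i'}=-q^{-1}\theta$ is universal. So is $B_iD_a=q^ny_a^\vee\rho_i^{-1}$, for every $i\geq0$. For $i=0$ this gives the second half of (5). For $i\ge1$ it gives (6) for $E_{ii'}$ and $E_{ia}$.
2. For $0\le i<i'$, the map $B_{i'}\cup_i=\theta^{-1}$ is universal. So is $B_a\cup_i=\rho_iy_a$, for every $i\geq0$. For $i=0$ this gives the first half of (5). For $i\ge1$ it gives (6) for $E_{i'i}$ and $E_{ai}$, because $q^{-2N}=t\,q^{-2(N+\kappa)}$.
3. We have $E_{ii}=\langle-n\rangle$, and $\langle-N\rangle=t\langle-N-\kappa\rangle+\tau$.
4. We have $E_{ab}=e_{ab}$, which satisfies (6). ∎

## 5. Proof of Theorem C

Take $j=\sum|\beta^i|$ in Proposition 4. By Lemma 1(b), we may reorder and merge the factors into
$$U_i=S^{\otimes p_i}\otimes V^{*\otimes|\beta^i|}\qquad(1\le i\le r),$$
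where $U_i$ has charge $p_i$. If $U_i$ is the empty product, then $A_i=0$ and we take $\mathcal N_i=0$. Since $\pi w\iota=q^n\operatorname{tr}w$, Lemma 1(a) gives an isomorphism
$$\Phi_0:\operatorname{Hom}\Bigl({\det}^\kappa,\bigotimes U_i\Bigr)\to\operatorname{Hom}\Bigl(\mathbf 1,\bigotimes\hat U_i\Bigr)$$
satisfying (4). It remains to isolate the required simple summands.

For a simple module $V_\mu$ of charge $p$, put $\theta_l=\mu_l-l+1+p$ and
$$R_\mu(u)=\prod_{l=1}^n\frac{u-\langle\theta_l-1\rangle}{u-\langle\theta_l\rangle}.$$
This function determines $\mu$. Indeed, $m\mapsto\langle m\rangle$ is injective, so the divisor of $R_\mu$ determines the Laurent polynomial $(z^{-1}-1)\sum_l z^{\theta_l}$.

By the quantum Weyl formula, the projector onto $V_{\mu+e_l}\subset V\otimes V_\mu$ has partial trace
$$\prod_{l'\ne l}\frac{[\theta_l-\theta_{l'}+1]}{[\theta_l-\theta_{l'}]}.$$
Comparing residues gives the Perelomov–Popov formula $R_\mu(u)=1+q^{-n-1}\operatorname{tr}\frac{1+\epsilon A}{u-A}$. Equivalently,
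$$uR_\mu(u)=u-\langle-n\rangle+q^{-n-1}(1+\epsilon u)\operatorname{tr}\frac A{u-A}.\tag{10}$$

Let $R_i(u)$ act on each summand $V_\mu$ of $U_i$ by $R_\mu(u)$, and put $u=t\hat u+\tau$. By (4), applied to series in $u^{-1}$, the map $\Phi_0$ carries
$$\operatorname{tr}\frac{A_i}{u-A_i}\qquad\text{to}\qquad q^{-\kappa}\operatorname{tr}\frac{\hat A_i}{\hat u-\hat A_i}.$$
By (3) and (10), it therefore carries $uR_i(u)$ to $t\hat u\hat R_i(\hat u)$.

The numbers $\theta_l$ for $\hat\lambda^i$ are those for $\lambda^i$ decreased by $\kappa$, together with $0,-1,\dots,1-\kappa$. These extra numbers contribute the factor $(\hat u-\langle-\kappa\rangle)/\hat u=u/(t\hat u)$. Hence
$$uR_{\lambda^i}(u)=t\hat u\,R_{\hat\lambda^i}(\hat u).$$
So $\Phi_0$ maps the part where each $U_i$ has type $\lambda^i$ onto the part where each $\hat U_i$ has type $\hat\lambda^i$.

Now we count multiplicities. If $\nu$ is a partition and $V_{(\alpha;\beta)_n}$ occurs in $V_\nu\otimes V^{*\otimes|\beta|}$, then $|\nu|=|\alpha|$ and $\nu\supseteq\alpha$. So $\nu=\alpha$, and the multiplicity is $f^\beta$. By the Cauchy formula, $V_{\lambda^i}$ occurs in $U_i$ with multiplicity $f^{\beta^i}$ times the dimension of the $GL_{p_i}$-module of highest weight $\alpha^i+\kappa$. This dimension does not depend on $\kappa$. Hence $V_{\hat\lambda^i}$ occurs in $\hat U_i$ with the same positive multiplicity.

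Polarised traces are natural in each $U_i$. So $\Phi_0$ restricts to an isomorphism
$$\mathcal H(\boldsymbol\lambda)^{\oplus e}\cong\mathcal H(\hat{\boldsymbol\lambda})^{\oplus e},\qquad e\ge1,$$
satisfying (4). Regard both sides as modules over the free algebra with one generator for each instance of (4). They are finite-dimensional, so the Krull–Schmidt theorem cancels $e$. This gives $\Phi$. ∎

**Remark.** Suppose $\lambda^i=(\gamma^i;\beta^i)_N$, with $\gamma^i$ of length $p_i$, $\sum|\lambda^i|=N\kappa\ge0$ and $\mathcal H(\boldsymbol\lambda)\ne0$. Then $H_j$ contains a nonzero vector of multidegree $(\gamma^i_l)_{i,l}$. Lemma 2 forces every $\gamma^i_l\ge\kappa$. So writing $\gamma^i=\alpha^i+\kappa$ excludes no nonzero multiplicity space. In Theorem B, the case $\sum|\lambda^i|<0$ is covered by applying $\omega$.

## 6. Proof of Theorem B

Write $\operatorname{tr}^*$ for polarised traces formed with $V^*$ as the auxiliary module. The functor $\omega$ exchanges $\operatorname{tr}$ and $\operatorname{tr}^*$.

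**Lemma 5.**

*(a) $\operatorname{tr}^*M_i^{\pm1}=\operatorname{tr}M_i^{\mp1}$ and $\operatorname{tr}^*(M_1^{\pm1}M_2^{\mp1})=\operatorname{tr}(M_1^{\mp1}M_2^{\pm1})$.*

*(b) Every $\operatorname{tr}^*w$ is a polynomial in traces $\operatorname{tr}w'$, and conversely. The polynomial does not depend on the modules $U_i$.*

*(c) If $f$ and $g$ are Laurent polynomials in $M_1$ and $M_2$ respectively, then*
$$q^n\operatorname{tr}(gf)-q^{-n}\operatorname{tr}(fg)=\zeta\,\operatorname{tr}f\,\operatorname{tr}g .$$

*Proof.* Replacing the colour $V$ of a closed strand by $V^*$ is the same as reversing its orientation.

(a) The first identity reverses a circle around one strand. For the second, $\operatorname{tr}(M_1M_2^{-1})$ is the closure of the first strand of the braid $\sigma_1\sigma_2^{-2}\sigma_1$. This is a circle whose lower arc passes over $U_1$ and under $U_2$, and whose upper arc passes under $U_1$ and over $U_2$.

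Rotation by $\pi$ about the vertical axis preserves this diagram, exchanges the two strands and reverses the circle. The rotation is also conjugation by a half twist of the two strands. That conjugation replaces $(M_1,M_2)$ by $(M_2,M_2^{-1}M_1M_2)$, and hence $M_1M_2^{-1}$ by $M_1^{-1}M_2$. This proves the identity for one sign. Exchanging $V$ and $V^*$ gives the other.

(b) At $q=1$, both families generate the diagonal centraliser [CPV1, §3]. For $q\ne1$ we use the standard skein argument [Pr].

Project a $V$-coloured link in the complement of the $r$ vertical strands to the horizontal punctured disc. On each component, choose a starting point that can be joined to the left boundary by an arc avoiding the punctures and the projection of that component. By changing crossings, we can stack the components and make each one ascend from its starting point before closing up vertically. Slide each closing segment along its chosen arc. Each component then becomes, up to framing, $\operatorname{tr}w$ for a word $w$ in the $M_i^{\pm1}$.

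Since $c-c^{-1}=\zeta$, each crossing change costs a multiple of a link with fewer crossings. By induction, every link is a polynomial in the $\operatorname{tr}w$. Apply this to the reversed knots. The converse follows by applying $\omega$.

(c) On $V\otimes V\otimes U_1\otimes U_2$, the operator $g'=c^{-1}\bar gc$ commutes with $\bar f$, by naturality. Let $\operatorname{Tr}$ be the partial trace over both copies of $V$. It is invariant under conjugation by $c$, so
$$\operatorname{Tr}(g'\bar fc)=\operatorname{Tr}(\bar gc\bar f)=q^n\operatorname{tr}(gf),\qquad\operatorname{Tr}(g'\bar fc^{-1})=\operatorname{Tr}(\bar fc^{-1}\bar g)=q^{-n}\operatorname{tr}(fg).$$
The difference is $\zeta\operatorname{Tr}(g'\bar f)=\zeta\operatorname{tr}f\operatorname{tr}g$. ∎

**Construction of $\Psi$.** The functor $\omega$ sends $\lambda'^i$ to $(\beta^i+\kappa;\alpha^i)_N$ and $\hat\lambda^i$ to $(\beta^i;\alpha^i)_{N+\kappa}$. Since $\sum s_i=N$, Theorem C applies to these weights. Transporting back gives an isomorphism
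$$\Phi':\mathcal H(\boldsymbol\lambda')\to\mathcal H(\hat{\boldsymbol\lambda})$$
that satisfies (4) for $\operatorname{tr}^*$, with charges $s_i$. Put $\Psi=\Phi'^{-1}\Phi$.

**Part (a).** Every polarised trace is a constant plus a linear combination of the traces in (4). The substitution $u\mapsto tu+\tau$ is an automorphism of $\mathbb C[u,(1+\epsilon u)^{-1}]$, so (4) can be read in both directions. Given $Z$, apply (4) for $\Phi$, then Lemma 5(b), then (4) for $\Phi'$, and then Lemma 5(b) again. None of these steps depends on the partitions. The argument for $\Psi^{-1}$ is the same.

**Part (b).** We may assume $q\ne1$. We have
$$q^{2p_i}M_i-1=\epsilon A_i,\qquad q^{-2p_i}M_i^{-1}-1=-\epsilon A_i(1+\epsilon A_i)^{-1}.$$
So $J^+$ is a linear combination of $\operatorname{tr}\bigl(A_1A_2(1+\epsilon A_2)^{-1}\bigr)$ and $\operatorname{tr}\bigl(A_2(1+\epsilon A_2)^{-1}\bigr)$, with coefficients independent of the rank. By (3) and (4), $\Phi$ carries each of these to $q^\kappa t^{-1}=q^{-\kappa}$ times its hatted version. The same reasoning applies to $J^-$. Thus
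$$\Phi J^\pm=q^{-\kappa}\hat J^\pm\Phi .$$
By Lemma 5(a), replacing $\operatorname{tr}$ by $\operatorname{tr}^*$ and exchanging $p_i$ with $s_i$ turns $J^\pm$ into $J^\mp$. Hence also $\Phi'J^\pm=q^{-\kappa}\hat J^\pm\Phi'$, and (b) follows.

**Part (c).** Let $q=1$, $\partial=d/du$ and $\nabla=\partial+\sum_iA_i/(u-z_i)$. As a pseudodifferential operator,
$$\operatorname{tr}\nabla^{-1}=\sum_{m\ge0}(-1)^m\operatorname{tr}(\nabla^m\cdot1)\,\partial^{-m-1}.$$
The functions $\operatorname{tr}(\nabla^m\cdot1)$ are the evaluations of the Segal–Sugawara vectors of [CM, Theorem 3.3], which include a complete set. Their values therefore generate the image of the Gaudin algebra. Here we use the standard facts that this image is unchanged by $e_{ab}\mapsto-e_{ba}$ and by determinant twists.

For noncommuting variables $\xi_i$ that commute with the operators $A_j$,
$$\operatorname{tr}\Bigl(1-\sum_i\xi_iA_i\Bigr)^{-1}-N=\sum_{m\geq1}\ \sum_{i_l\ne i_{l+1}}\operatorname{tr}\prod_{l=1}^m\frac{\xi_{i_l}A_{i_l}}{1-\xi_{i_l}A_{i_l}} .$$
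By (4), $\Phi$ carries the right side to its hatted version, with $\hat\xi_i^{-1}=\xi_i^{-1}-\kappa$.

Take $\xi_i^{-1}=-(u-z_i)\partial$. Then $\hat\xi_i=\partial^\kappa\xi_i\partial^{-\kappa}$ and $1-\sum\xi_iA_i=\partial^{-1}\nabla$. We obtain
$$\partial^\kappa\,\Phi\,(\operatorname{tr}\nabla^{-1})\,\Phi^{-1}\,\partial^{-\kappa}=\operatorname{tr}\hat\nabla^{-1}-\kappa\,\partial^{-1}.$$
Conjugation by $\partial^{\pm\kappa}$ replaces each coefficient by a linear combination of coefficients and their derivatives. So $\Phi$ identifies the images of the Gaudin algebras. The same holds for $\Phi'$, and hence for $\Psi$. ∎

## 7. Proof of Theorem A

### Part (a)

**Seven reflections.** Let $N=3k$. Choose $(j_1,j_2,j_3)\in\{1,2,3\}^3$ with sum 6, and put
$$p_i=(j_i-1)k,\qquad s_i=(3-j_i)k .$$
Then $\sum p_i=\sum s_i=N$. Lift the $i$-th module in (2) to the $\mathfrak{gl}_N$-weight $\lambda^i$ whose $j_i$-th block is zero. Subtract $\kappa=\frac1N\sum|\lambda^i|$ from its other two blocks, and call the result $\lambda'^i$. This changes $V[a,b]$ to
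$$V[a+\kappa,b],\qquad V[a-\kappa,b+\kappa],\qquad V[a,b-\kappa]$$
for $j_i=1,2,3$ respectively.

For $(2,2,2)$ we find $\kappa=\ell'-\ell$, and the transformation exchanges the two squares.

For $(3,2,1)$ we find $\kappa=\ell-m_2'$, and the transformation is
$$\mathbf m\longmapsto(m_1,\ m_2''+\ell-\ell',\ m_1'+m_2'-\ell,\ \ell,\ m_1'',\ m_2+\ell'-\ell).$$
This is the transposition $\mathsf t$ of the squares.

Permuting the factors in (2) permutes the columns. So the six orderings of $(3,2,1)$ give the elements
$$\pi_{\rm col}\,\mathsf t\,\pi_{\rm col}^{-1}=\pi_{\rm col}\,\pi_{\rm row}^{-1}\,\mathsf t,\qquad\pi\in S_3 .$$
The pairs $(\pi,\pi^{-1})$ generate the subgroup of $S_3\times S_3$ consisting of pairs of equal sign. Hence our seven reflections generate $\ker(\operatorname{sgn})$.

**Each reflection preserves $\Theta^\pm$.** Both $\mathbf m$ and its image are admissible, so $\boldsymbol\lambda$ and $\boldsymbol\lambda'$ are dominant and integral. They therefore have the form required in Theorem B, with their roles exchanged if $\kappa<0$.

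Use the $\mathfrak{gl}_N$ braiding for the moment. By (1),
$$\operatorname{tr}M_1=w_1+q^{s_1-p_1}[k],\qquad\operatorname{tr}M_2^{-1}=w_2+q^{p_2-s_2}[k],$$
where $w_i$ is the contribution of the two blocks that move. Since $p_i+s_i=2k$,
$$\operatorname{tr}(M_1M_2^{-1})-\frac{q^{2k}}{[k]}\operatorname{tr}M_1\operatorname{tr}M_2^{-1}=J^+-\frac{q^{2k}}{[k]}\,w_1w_2+\gamma,$$
where $\gamma$ depends only on $q,k,j_1,j_2$.

The reflection multiplies $w_1$ by $q^{-2\kappa}$ and $w_2$ by $q^{2\kappa}$, so $w_1w_2$ is unchanged. By Theorem B(b), $\Psi$ intertwines the left side. Passing to the $\mathfrak{sl}_N$ braiding multiplies it by $q^{-2(|\lambda^1|-|\lambda^2|)/N}$. This factor is unchanged too, because each $|\lambda^i|$ drops by $2k\kappa$. Hence $\Psi\Theta^+=\Theta^+\Psi$. The same computation with $J^-$ gives $\Psi\Theta^-=\Theta^-\Psi$.

**An odd element.** The functor $\omega$ dualises all three modules. On $\mathbf m$, this exchanges the two squares and also rows 1 and 3, so it has sign $-1$. By Lemma 5(a), it exchanges $\Theta^+$ and $\Theta^-$. Together with the reflections it generates $G$. This proves (a).

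### Part (b)

For real $h$ near 0, the modules and multiplicity spaces form analytic families. With the $\mathfrak{sl}_N$ braiding, $M_i=1+hA_i+O(h^2)$, where $A_i$ is the classical operator of §2.2. Put
$$Q=e^{kh},\qquad\Delta_i=M_i-2+M_i^{-1}=h^2A_i^2+O(h^3),\qquad\chi_i^\pm=[k]^{-1}\operatorname{tr}M_i^{\pm1}.$$
By (1), $\chi_i^\pm=3+v_i\pm o_i$, where
$$v_i=\tfrac{h^2}2P_i+\tfrac{h^4}{48}P_i^2+O(h^6),\qquad o_i=\tfrac{h^3}6C_i+O(h^5).$$

Expanding the products gives
$$\Theta^+-\Theta^-=\operatorname{tr}\bigl((M_1-1)\Delta_2-\Delta_1(M_2-1)\bigr)+[k]\bigl(2o_1-2o_2-Q(\chi_1^+\chi_2^--\chi_1^-\chi_2^+)\bigr).$$
Therefore
$$\Theta^+-\Theta^-=-2h^3X^{(k)}+O(h^4).\tag{11}$$

On invariants, the product of the first two factors of (2) has the type dual to the third. So (1) gives $\operatorname{tr}(M_1M_2)=[k]\chi_3^-$ and $\operatorname{tr}(M_2^{-1}M_1^{-1})=[k]\chi_3^+$. By Lemma 5(c),
$$\operatorname{tr}(M_1^{-1}M_2^{-1})=[k]\bigl(Q^3\chi_3^+-(Q^2-Q)\chi_1^-\chi_2^-\bigr).$$
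Expanding $\operatorname{tr}(\Delta_1\Delta_2)$ now shows that $[k]^{-1}\bigl(\Theta^++\Theta^--\operatorname{tr}(\Delta_1\Delta_2)+4[N]\bigr)$ equals
$$-\chi_3^--Q^3\chi_3^++(Q^2-Q)\chi_1^-\chi_2^--Q(\chi_1^+\chi_2^-+\chi_1^-\chi_2^+)+2(\chi_1^++\chi_1^-+\chi_2^++\chi_2^-).$$
Up to a term independent of $\mathbf m$, this is
$$-(1+Q^3)\sum_{i=1}^3v_i+(Q-1)^2(Q+5)(v_1+v_2)-3kh\sum_{i=1}^3o_i-2v_1v_2+O(h^5).$$
With $\Sigma=P_1+P_2+P_3$, we conclude that
$$\Theta^++\Theta^-=\gamma(h)-\tfrac12[k](1+Q^3)h^2\,\Sigma+h^4Y^{(k)}+O(h^5),\tag{12}$$
where $\gamma(h)$ is a scalar independent of $\mathbf m$.

By (a), $\mathcal H_{\mathbf m}$ and $\mathcal H_{g\mathbf m}$ have the same dimension, which we may assume is nonzero. Comparing matrix traces in (12) at order $h^2$ shows that $\Sigma$ is the same for $\mathbf m$ and $g\mathbf m$.

Now let $h\to0$ in (a), using (11) and (12). Every word in $(X^{(k)},Y^{(k)})$ on $\mathcal H_{\mathbf m}$ has the same matrix trace as the corresponding word in $(\operatorname{sgn}(g)X^{(k)},Y^{(k)})$ on $\mathcal H_{g\mathbf m}$. These operators are self-adjoint for the invariant Hermitian forms, so both pairs define semisimple modules over the free algebra on two generators. Semisimple modules with equal characters are isomorphic. This gives the required isomorphism.

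Finally let $k=1$. The operators of [CPV2] are
$$X=\tfrac12(T^{112}-T^{122})+\tfrac13(l_1-l_2),\qquad Y=\tfrac12(T^{1122}+\overline T{}^{1122})-\tfrac1{12}(T^{12})^2-\tfrac5{12}k_1k_2-2T^{12}.$$
Here $\overline T$ is formed with the transposed matrices. The Casimir values are $k_i=P_i-2$ and $(l_1,l_2,l_3)=(C_1,C_2,-C_3)$. The commutation relations give
$$2T^{12}=k_3-k_1-k_2,\qquad\overline T{}^{1122}-T^{1122}=3(T^{112}+T^{122})+9T^{12}=l_3-l_1-l_2 .$$
Substituting, we find
$$X=X^{(1)},\qquad Y=Y^{(1)}+\tfrac1{48}\Sigma^2-\tfrac{13}{12}\Sigma-\tfrac{15}4 .$$
Since $\Sigma$ is $G$-invariant, we recover the theorem of [CPV2] exactly.

### Part (c)

By (11) and (12), $\Theta^\pm$ equals a scalar $\mp\,h^3X+O(h^4)$. The operator $X$ has simple spectrum on $\mathcal H_{\mathbf m}$ ([PST]; [CPV2, §1.3]). Hence $\Theta^\pm$ has simple spectrum for small real $h\ne0$.

Up to a nonzero factor and an additive scalar, $\Theta^\pm$ is the $\mathfrak{gl}_3$ operator $\operatorname{tr}(M_1^{\pm1}M_2^{\mp1})$. This operator and the multiplicity space are defined over $\mathbb Q(q)$. The discriminant of its characteristic polynomial is therefore a nonzero element of $\mathbb Q(q)$, and it specialises to a nonzero number outside a finite set of algebraic values of $q$. ∎
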